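\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\BX}{\mathbf X}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\TNB}{\mathrm{TNB}}
\newcommand{\dif}{\,\mathrm d}

\begin{document}

\title[Degree counts in preferential attachment complexes]
{A short proof of the limit theorems for degree counts in preferential attachment simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60G70, 05C80. Secondary 60F15, 60J27, 55U10}
\keywords{preferential attachment; simplicial complex; degree distribution; regular variation; backward equation.}

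\begin{abstract}
We give a short, self-contained proof of the results of Owada and Samorodnitsky on joint degree counts in a preferential attachment simplicial complex: the strong law of large numbers, the negative binomial representation of the limit, and its multivariate regular variation with an explicit tail measure. The limit is the law of one Markov chain at an independent exponential time. The generating function of this chain is a product of iterated power means, as a single differentiation shows. Regular variation then follows from a shift of time and dominated convergence. The same chain shows that the degree of a fixed simplex grows at a rate that depends on its dimension, which corrects a statement in the original paper.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preferential attachment complexes}

We give a new proof of the limit theorems of \citet{OS} for a random simplicial complex that grows by preferential attachment. In the graph model of \citet{BA}, analyzed rigorously by \citet{BRST}, a new vertex favors old vertices of high degree, and the degrees follow a power law. In the simplicial model, a new vertex favors $k$-simplices of high degree. Related growing complexes are studied by \citet{BR}, \citet{FIMS} and \citet{KL}.

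\citet{OS} record, for each $k$-simplex, one degree in every dimension from $0$ to $k$. They prove that the empirical law of these vectors converges almost surely, construct the limit explicitly, and find its tail measure. Their strong law combines concentration, a recursion for the expected counts, and a separate tightness argument. To identify the limit they extend the method of \citet{SRTDWW}: they derive a partial differential equation in $k+1$ variables, integrate it along characteristics, and determine the constant of integration from a marginal law. We know of no other proof of these results.

We follow a single $k$-simplex in continuous time instead. Its degrees form a Markov chain, and the limit law is the law of this chain at an exponential time. It is thus a probability distribution from the start, and tightness is not an issue. The strong law is proved pathwise, without estimating the expected counts. The analysis of the partial differential equation is replaced by the few lines of Lemma \ref{l:pgf}. Apart from elementary facts on Markov chains and subordinators, the proof uses only the strong law for martingales with bounded increments and the continuity theorem for Laplace transforms.

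Several of the ideas are borrowed. Describing a degree distribution by a birth process at an exponential time is classical; see \citet{RTV} and \citet{AGS}, and the star process of \citet{FIMS} for simplicial complexes. The closest work in method is that of \citet{WR}, who combine such a description with a Breiman-type theorem to prove regular variation in a directed graph model. Remark 3.4 of \citet{OS} considers this route, but suggests that it gives less explicit answers. Our contribution is to show that it gives exactly the same answers, with little computation. The reason is that the jump rates of the chain form a triangular P\'olya urn. The product form in Lemma \ref{l:pgf} reflects the branching property of urns in continuous time \citep{AK}, and triangular urns are known to lead to solvable differential equations \citep{FDP,Janson}. Martingale decompositions and recursions like those in our strong law are standard; see \citet{SV} and \citet{CL}. Finally, the counting in Lemma \ref{l:face} and \eqref{e:drift} is due to \citet{OS}, and our evaluations of the transforms of their two explicit constructions condense the inductions in their Lemmas 4.5 and 4.6. All of these steps are proved below.

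\subsection{Setup}

An $m$-simplex is a set of $m+1$ vertices, and a simplicial complex is a family of simplices closed under taking nonempty subsets. The \emph{degree} of an $m$-simplex is the number of $(m+1)$-simplices containing it. Fix an integer $k\ge0$ and a real number $\delta>-1$, and put
\[
c=1+\delta,\qquad b_m=1+(k-m)c\quad(0\le m\le k),\qquad \tau=1+(k+1)c .
\]
Thus $\tau>b_0>\dots>b_k=1$. The \emph{weight} of a $k$-simplex is its degree plus $\delta$.

The complex $G_0$ consists of $\{1,\dots,k+2\}$ and its faces. To pass from $G_{n-1}$ to $G_n$, choose a $k$-simplex $\rho$ with probability proportional to its weight, and add $\rho\cup\{n+k+2\}$ with all its faces. This raises the weight of $\rho$ by $1$ and creates $k+1$ new $k$-simplices of weight $c$. Hence $G_n$ has $1+(n+1)(k+1)$ simplices of dimension $k$, and their total weight is
\[
w_n=\tau n+(k+2)c=\tau(n+1)+\delta .
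\]

For a $k$-simplex $\sigma$, let $f_m(\sigma)$ be the face formed by its $m+1$ largest, that is youngest, vertices. Write $D_n^{(m)}(\sigma)$ for the degree of $f_m(\sigma)$ in $G_n$. We call the vector
\[
\big(D_n^{(m)}(\sigma)-(k-m+1)\big)_{m=0}^k
\]
the \emph{excess} of $\sigma$. As we shall see, it starts at $0$ and stays in
\[
S=\{y\in\mathbb Z^{k+1}:\ y_0\ge y_1\ge\dots\ge y_k\ge0\}.
\]

Let $e_m=(1,\dots,1,0,\dots,0)$ have ones in positions $0,\dots,m$. Our main tool is the continuous-time Markov chain $Y(t)=(Y_0(t),\dots,Y_k(t))$ on $S$ that starts at $0$ and jumps from $y$ to $y+e_m$ at rate
\begin{equation}\label{e:rates}
q_m(y)=c+b_my_m-b_{m+1}y_{m+1},\qquad 0\le m\le k,
\end{equation}
where $b_{k+1}y_{k+1}$ is read as $0$. These rates are positive, and their sum is $q(y)=(k+1)c+b_0y_0$. Every jump raises $Y_0$ by one, so the total rate is linear in the number of jumps and the chain does not explode.

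Section \ref{s:main} states the results on the degree distribution. Section \ref{s:fixed} is a supplement on fixed simplices and is not needed for them. The proofs are in Section \ref{s:proofs}.

\section{The limiting degree distribution and its regular variation}\label{s:main}

The three statements of this section are Theorem 2.1, Proposition 2.3 and Theorem 2.6 of \citet{OS}, for all $k\ge0$ and $\delta>-1$. Let $p^{(n)}_{i_0,\dots,i_k}$ be the proportion of $k$-simplices $\sigma$ of $G_n$ such that $D_n^{(m)}(\sigma)=i_m$ for all $m$.

\begin{theorem}\label{t:slln}
Almost surely, $p^{(n)}_{i_0,\dots,i_k}\to p_{i_0,\dots,i_k}$ for all $i_0>\dots>i_k\ge1$. The limit is a probability mass function. It is the unique solution of
\begin{equation}\label{e:rec}
\begin{split}
&\big(\tau+(i_0-k)b_0+\delta\big)\,p_{i_0,\dots,i_k}\\
&\quad=\tau\,\one\{i_m=k-m+1\text{ for all }m\}+(i_k-1+\delta)\,p_{i_0-1,\dots,i_k-1}\\
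&\qquad+\sum_{m=0}^{k-1}\big[(i_m-k+m-1)b_m-(i_{m+1}-k+m+1)b_{m+1}\big]\\
&\hspace{5cm}\times p_{i_0-1,\dots,i_m-1,i_{m+1},\dots,i_k},
\end{split}
\end{equation}
where terms with indices outside the stated range are zero.
\end{theorem}

Let $D_\infty=(D_\infty^{(0)},\dots,D_\infty^{(k)})$ have this limit law. The proof will show that
\begin{equation}\label{e:stopped}
D_\infty\stackrel d=\big(k-m+1+Y_m(\eta)\big)_{m=0}^k,
\end{equation}
where $\eta$ is exponential with rate $\tau$ and independent of $Y$.

The explicit construction of $D_\infty$ uses the negative binomial law $\NB(r,a)$ and the extended truncated negative binomial law $\TNB(\kappa,a)$, where $r>0$ and $a,\kappa\in(0,1)$. Their probability generating functions (pgfs) are, respectively,
\begin{equation}\label{e:nb}
\Big(\frac{a}{1-(1-a)x}\Big)^{r}\quad\text{and}\quad
\frac{1-(1-(1-a)x)^\kappa}{1-a^\kappa},\qquad 0\le x<\frac1{1-a}.
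\end{equation}

Let $Z$ satisfy $\P(Z>z)=z^{-\tau/b_0}$ for $z\ge1$. Given $Z=z$, put $a_m=z^{-b_m/b_0}$ and define vectors $N^{(m)}=(N^{(m)}_0,\dots,N^{(m)}_{m-1})$ as follows. The vector $N^{(0)}$ is empty. For $1\le m\le k$, the last coordinate of $N^{(m)}$ has law $\TNB(b_m/b_{m-1},a_{m-1})$. Given that it equals $\ell$, the remaining coordinates are the sum of $\ell$ independent copies of $N^{(m-1)}$. Still given $Z=z$, take $T_m\sim\NB(c/b_m,a_m)$ and copies $(N^{(m)}_{i,j})_{i<m}$, $j\ge1$, of $N^{(m)}$ for $0\le m\le k$, all independent.

\begin{proposition}\label{p:rep}
We have
\begin{equation}\label{e:rep}
D_\infty\stackrel d=\Big(k-i+1+T_i+\sum_{m=i+1}^k\sum_{j=1}^{T_m}N^{(m)}_{i,j}\Big)_{i=0}^k .
\end{equation}
Moreover, given $Z=z$, the sum $\sum_{j=1}^{T_m}N^{(m)}_{i,j}$ has law $\NB(c/b_i,a_i)$ whenever $0\le i<m\le k$.
\end{proposition}

We turn to the tails. For $0\le m\le k$, let $\Gamma^{(m)}$ be a Gamma variable with shape $c/b_m$; all Gamma laws in this paper have unit scale. For $1\le i\le m\le k$, let $W^{(m,i)}$ be a subordinator with
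\begin{equation}\label{e:sub}
\E e^{-\theta W^{(m,i)}(t)}=\exp\big\{-t\big((1+\theta)^{b_i/b_{i-1}}-1\big)\big\}.
\end{equation}
Its L\'evy density is $\kappa x^{-1-\kappa}e^{-x}/\Gamma(1-\kappa)$, with $\kappa=b_i/b_{i-1}$. Take all these objects independent, and define $\BX^{(m)}\in[0,\infty)^{k+1}$ by
\[
X^{(m)}_m=\Gamma^{(m)},\qquad X^{(m)}_{i-1}=W^{(m,i)}\big(X^{(m)}_i\big)\quad(1\le i\le m),
\]
and $X^{(m)}_i=0$ for $i>m$. Put $\BX=(X_0,\dots,X_k)=\sum_{m=0}^k\BX^{(m)}$ and $\chi(u,y)=(u^{b_m/b_0}y_m)_{m=0}^k$. On $E_k=[0,\infty)^{k+1}\setminus\{0\}$ define the measure
\begin{equation}\label{e:tail}
m_{\rm tail}(\cdot)=\frac{\tau}{b_0}\int_0^\infty\P\big(\chi(u,\BX)\in\cdot\big)\,u^{-1-\tau/b_0}\dif u .
\end{equation}
In particular, for $x\in E_k$ the set $\{y:y_i>x_i\text{ for all }i\}$ has mass
\[
\frac{\tau}{b_0}\int_0^\infty\P\big(X_i>x_iu^{-b_i/b_0},\ 0\le i\le k\big)\,u^{-1-\tau/b_0}\dif u .
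\]
By vague convergence on $E_k$ we mean convergence of the integrals of all bounded continuous functions that vanish near the origin.

\begin{theorem}\label{t:rv}
The measure $m_{\rm tail}$ is finite on sets bounded away from the origin, and as $h\to\infty$,
\[
h\,\P\Big(\big(h^{-b_m/\tau}D_\infty^{(m)}\big)_{m=0}^k\in\cdot\Big)\longrightarrow m_{\rm tail}\qquad\text{vaguely on }E_k .
\]
\end{theorem}

\section{Degree growth of fixed simplices}\label{s:fixed}

The chain $Y$ also describes a fixed simplex. We use the continuous-time construction of \citet[Section 3]{OS}. Label the $k$-simplices $\sigma_1,\sigma_2,\dots$ in order of birth, breaking ties lexicographically. Let $\zeta_1,\zeta_2,\dots$ be independent birth processes that start at $1$ and jump from $i$ to $i+1$ at rate $i+\delta$. If $\sigma_j$ is born at time $t_j$, it is chosen at the jump times of $\zeta_j(\cdot-t_j)$. Each $k$-simplex is then chosen at a rate equal to its weight, so the successive complexes have the law of $(G_n)$.

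Let $n(t)$ be the number of steps made by time $t$. As recalled in Section \ref{s:pf.fixed}, the limits
\[
\gamma_j=\lim_{t\to\infty}e^{-t}\zeta_j(t),\qquad \gamma=\lim_{t\to\infty}e^{-\tau t}n(t)
\]
exist almost surely. The $\gamma_j$ are i.i.d.\ Gamma with shape $1+\delta$, each $\gamma_j$ is independent of $t_j$, and $\gamma$ is Gamma with shape $1+\delta/\tau$.

\begin{theorem}\label{t:fixed}
For each $j\ge1$ there is a copy $(X_{j,0},\dots,X_{j,k})$ of $\BX$, independent of $t_j$ and with $X_{j,k}=\gamma_j$, such that almost surely, for $0\le m\le k$,
\begin{equation}\label{e:growth}
n^{-b_m/\tau}D_n^{(m)}(\sigma_j)\to\big(\gamma^{-1/\tau}e^{-t_j}\big)^{b_m}X_{j,m}\in(0,\infty).
\end{equation}
Furthermore, almost surely and in $[0,\infty]$,
\begin{equation}\label{e:series}
n^{-1/\tau}D_n^{(m)}(\sigma_j)\to\frac{\gamma^{-1/\tau}}{k-m+1}\sum_{\ell:\ \sigma_\ell\supset f_m(\sigma_j)}\gamma_\ell e^{-t_\ell},
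\end{equation}
and the series is infinite if $m<k$.
\end{theorem}

\begin{remark}
Theorem 3.2 of \citet{OS} states \eqref{e:series} as a joint weak limit, and their Remark 3.3 infers that the degrees in all dimensions grow like $n^{1/\tau}$. For $k\ge1$, that theorem holds only if infinite limits are allowed, and the inference fails. The correct order in dimension $m$ is $n^{b_m/\tau}$, which matches the scaling in Theorem \ref{t:rv}.
\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:slln}}

We first explain where the rates \eqref{e:rates} come from.

\begin{lemma}\label{l:face}
Let $f$ be an $m$-simplex of $G_n$, $0\le m\le k$, and suppose that the chosen simplex contained $f$ in exactly $r$ of the first $n$ steps. Then $f$ has degree $k-m+1+r$. It lies in $k-m+1+(k-m)r$ simplices of dimension $k$, and their total weight is $(k-m+1)c+b_mr$.
\end{lemma}

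\begin{proof}
At its birth, $f$ lies only in faces of one $(k+1)$-simplex. So it has degree $k-m+1$ and lies in $k-m+1$ simplices of dimension $k$, each of weight $c$. Suppose that later a vertex $v$ chooses $\rho$. If $f\not\subset\rho$, none of the three quantities changes. If $f\subset\rho$, the only new $(m+1)$-simplex containing $f$ is $f\cup\{v\}$. There are $k-m$ new $k$-simplices containing $f$, obtained from $\rho$ by replacing a vertex of $\rho\setminus f$ with $v$. Since $\rho$ itself gains weight $1$, the total weight grows by $1+(k-m)c=b_m$.
\end{proof}

The faces $f_0(\sigma)\subset\dots\subset f_k(\sigma)=\sigma$ are born together with $\sigma$, so its excess starts at $0$. The excess changes only if the chosen simplex contains $f_0(\sigma)$. It then increases by $e_m$, where $f_m(\sigma)$ is the largest of these faces contained in the chosen simplex. Subtracting the weights that Lemma \ref{l:face} gives for consecutive faces, we obtain:
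\begin{equation}\label{e:key}
\begin{gathered}
\text{if $\sigma$ has excess $y$, the $k$-simplices whose choice}\\
\text{changes it to $y+e_m$ have total weight $q_m(y)$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:slln}]
Define the probability mass function $p(y)=\P(Y(\eta)=y)$, and let $v(y)$ be the probability that $Y$ visits $y$ before time $\eta$. No state is visited twice. From $y$, the next event is the ring of $\eta$ or a jump by $e_m$, with probabilities proportional to $\tau$ and $q_m(y)$. Hence $p(y)=\tau v(y)/(\tau+q(y))$, and the chain jumps from $y$ to $y+e_m$ before time $\eta$ with probability $q_m(y)p(y)/\tau$. Splitting $v(y)$ according to the jump that enters $y$ gives
\begin{equation}\label{e:balance}
(\tau+q(y))\,p(y)=\tau\one\{y=0\}+\sum_{m=0}^kq_m(y-e_m)\,p(y-e_m).
\end{equation}
Here and below, terms with $y-e_m\notin S$ are omitted. Under the substitution $i_m=y_m+k-m+1$ this is \eqref{e:rec}, since $b_m-b_{m+1}=c$. It determines $p$ by induction on $y_0$.

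Let $C_n(y)$ be the number of $k$-simplices of $G_n$ with excess $y$. It remains to show that $C_n(y)/n\to(k+1)p(y)$ almost surely. We use induction on $y_0$, so we fix $y$ and assume this for each $y-e_m\in S$; for $y=0$ there is nothing to assume. By \eqref{e:key},
\begin{equation}\label{e:drift}
\begin{split}
&\E\big[C_{n+1}(y)-C_n(y)\mid G_0,\dots,G_n\big]\\
&\quad=(k+1)\one\{y=0\}+\frac1{w_n}\Big(\sum_{m=0}^kq_m(y-e_m)C_n(y-e_m)-q(y)C_n(y)\Big).
\end{split}
\end{equation}
Let $M_n$ be the martingale in the Doob decomposition of $C_n(y)$. A vertex is the youngest vertex of at most $k+1$ simplices of dimension $k$. Thus one step changes at most $(k+1)^2$ excesses, besides creating $k+1$ new ones. So $M_n$ has bounded increments, and $M_n/n\to0$ almost surely.

Put $\varepsilon_n=C_n(y)-M_n-(k+1)np(y)$. Then \eqref{e:drift} reads $\varepsilon_{n+1}=(1-q(y)/w_n)\varepsilon_n+r_n$, where
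\begin{align*}
r_n={}&(k+1)\big(\one\{y=0\}-p(y)\big)+\sum_{m=0}^kq_m(y-e_m)\frac{C_n(y-e_m)}{w_n}\\
&-q(y)\frac{M_n+(k+1)np(y)}{w_n}.
\end{align*}
Since $w_n/n\to\tau$, the induction hypothesis and \eqref{e:balance} give $r_n\to0$ almost surely. For large $n$ we have $|\varepsilon_{n+1}|\le|\varepsilon_n|+|r_n|$, so $\varepsilon_n/n\to0$. This proves the theorem, together with \eqref{e:stopped}.
\end{proof}

\subsection{Proof of Proposition \ref{p:rep}}

Fix $x\in(0,1]^{k+1}$. Put $A_{-1}\equiv1$, and define $A_m(t)$ as a weighted power mean of $e^t$ and $A_{m-1}(t)$:
\begin{equation}\label{e:A}
A_m(t)^{b_m}=(1-x_m)e^{b_mt}+x_mA_{m-1}(t)^{b_m},\qquad 0\le m\le k,\ t\ge0 .
\end{equation}
Note that $A_m(t)\ge A_m(0)=1$. With $z=e^{b_0t}$, the left side of \eqref{e:A} is the function $H_m$ that \citet{OS} obtain from their partial differential equation.

\begin{lemma}\label{l:pgf}
For all $t\ge0$, we have $\E\prod_{m=0}^kx_m^{Y_m(t)}=\prod_{m=0}^kA_m(t)^{-c}$.
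\end{lemma}

\begin{proof}
Let $\xi_m=x_m(A_{m-1}/A_m)^{b_m}$. Apply the operator $1-b_m^{-1}\frac{\mathrm d}{\mathrm dt}$, which annihilates $e^{b_mt}$, to \eqref{e:A}, and divide by $A_m^{b_m}$. This gives
\begin{equation}\label{e:ode}
1-\frac{A_m'}{A_m}=\xi_m\Big(1-\frac{A_{m-1}'}{A_{m-1}}\Big)=\dots=\xi_m\cdots\xi_0 .
\end{equation}
For $y\in S$ put
\[
u(t,y)=\prod_{m=0}^kx_m^{y_m}A_m(t)^{-q_m(y)}=\prod_{m=0}^kA_m(t)^{-c}\,\xi_m(t)^{y_m};
\]
the two products agree by \eqref{e:rates}. The first gives $\partial_tu=-u\sum_mq_m(y)A_m'/A_m$. The second gives $u(t,y+e_m)=\xi_0\cdots\xi_m\,u(t,y)$. So, by \eqref{e:ode}, $u$ solves the backward equation
\[
\partial_tu(t,y)=\sum_{m=0}^kq_m(y)\big(u(t,y+e_m)-u(t,y)\big),\qquad u(0,y)=\prod_{m=0}^kx_m^{y_m}.
\]
In integral form,
\[
u(t,y)=e^{-q(y)t}u(0,y)+\int_0^te^{-q(y)s}\sum_{m=0}^kq_m(y)\,u(t-s,y+e_m)\dif s .
\]
Conditioning on the first jump shows that $\E_y\prod_mx_m^{Y_m(t)}$, for the chain started at $y$, solves the same integral equation. Both solutions take values in $[0,1]$. Iterating $n$ times therefore bounds their difference by the probability of at least $n$ jumps in $[0,t]$, which tends to $0$. Now take $y=0$.
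\end{proof}

\begin{remark}
One need not know \eqref{e:A} in advance. Trying the product form of $u$ in the backward equation leads to \eqref{e:ode}. This says that $g=A_m^{b_m}-x_mA_{m-1}^{b_m}$ solves $g'=b_mg$, and $g(0)=1-x_m$ gives \eqref{e:A}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{p:rep}]
We may take $Z=e^{b_0\eta}$. Condition on $\eta=t$, so that $a_m=e^{-b_mt}$. Let $\psi_m$ be the pgf of $N^{(m)}$ at $(x_0,\dots,x_{m-1})$, with $\psi_0=1$. We claim that, for $0\le m\le k$,
\[
(1-a_m)\psi_m=1-a_mA_{m-1}^{b_m}\qquad\text{and}\qquad 1-(1-a_m)x_m\psi_m=a_mA_m^{b_m}.
\]
The first identity is trivial for $m=0$. For each $m$ it implies the second, by \eqref{e:A}. For $m<k$ the second implies the first for $m+1$, because $\psi_{m+1}$ is the pgf \eqref{e:nb} of $\TNB(b_{m+1}/b_m,a_m)$ evaluated at $x_m\psi_m$. This proves the claim.

Consider the vector with coordinates $\sum_{j\le T_m}N^{(m)}_{i,j}$ for $i<m$, $T_m$ for $i=m$, and $0$ for $i>m$. Its pgf is
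\[
\E(x_m\psi_m)^{T_m}=\Big(\frac{a_m}{1-(1-a_m)x_m\psi_m}\Big)^{c/b_m}=A_m^{-c}.
\]
These $k+1$ vectors are independent, so by Lemma \ref{l:pgf} their sum has the law of $Y(t)$. With \eqref{e:stopped}, this proves \eqref{e:rep}.

Finally, let $x_j=1$ for all $j\ne i$. Then $A_m=1$ for $m<i$. For $m\ge i$ we have $A_m^{-c}=A_i^{-c}=((1-x_i)/a_i+x_i)^{-c/b_i}$, which is the pgf of $\NB(c/b_i,a_i)$. This proves the last assertion. It also shows that
\begin{equation}\label{e:marginal}
Y_i(t)\sim\NB\big((k-i+1)c/b_i,\ e^{-b_it}\big),\qquad t>0,
\end{equation}
a fact we use below.
\end{proof}

\subsection{Proof of Theorem \ref{t:rv}}

Put $V_m(t)=e^{-b_mt}(k-m+1+Y_m(t))$ and $V=(V_0,\dots,V_k)$.

\begin{lemma}\label{l:V}
As $t\to\infty$, $V(t)$ converges in law to $\BX$. Moreover, $\sup_{t>0}\E e^{V_m(t)/3}<\infty$ for each $m$.
\end{lemma}

\begin{proof}
Given $\theta_0,\dots,\theta_k\ge0$, define $B_{-1}=1$ and $B_m^{b_m}=\theta_m+B_{m-1}^{b_m}$. Use Lemma \ref{l:pgf} with $x_m=\exp(-\theta_me^{-b_mt})$. As $t\to\infty$ we have $x_m\to1$ and $(1-x_m)e^{b_mt}\to\theta_m$, so $A_m(t)\to B_m$ by \eqref{e:A}. Hence
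\[
\E e^{-\sum_m\theta_mV_m(t)}\to\prod_{m=0}^kB_m^{-c}.
\]
On the other hand, \eqref{e:sub} gives, for $1\le i\le m$,
\[
\E\Big[e^{-(B_{i-1}^{b_{i-1}}-1)X^{(m)}_{i-1}-\theta_iX^{(m)}_i}\,\Big|\,X^{(m)}_i,\dots,X^{(m)}_m\Big]=e^{-(B_i^{b_i}-1)X^{(m)}_i}.
\]
Since $\theta_0=B_0^{b_0}-1$, we can integrate out $X^{(m)}_0,\dots,X^{(m)}_{m-1}$ in turn, and find
\[
\E e^{-\sum_i\theta_iX^{(m)}_i}=\E e^{-(B_m^{b_m}-1)\Gamma^{(m)}}=B_m^{-c}.
\]
So the limit above is the Laplace transform of $\BX$, and the first claim follows.

By \eqref{e:marginal}, $Y_m(t)\sim\NB(r,a)$, where $a=e^{-b_mt}$ and $r$ does not depend on $t$. Since $e^{a/3}\le1+a/2$ for $0\le a\le1$, formula \eqref{e:nb} gives
\[
\E e^{aY_m(t)/3}\le\E(1+a/2)^{Y_m(t)}=\big(2/(1+a)\big)^r\le2^r .
\]
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rv}]
Let $g$ be bounded and continuous on $[0,\infty)^{k+1}$ and zero on $[0,\varepsilon]^{k+1}$ for some $\varepsilon>0$. Put $t_h=\tau^{-1}\log h$. By \eqref{e:stopped}, conditioning on $\eta=t_h+s$,
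\[
h\,\E g\Big(\big(h^{-b_m/\tau}D^{(m)}_\infty\big)_{m=0}^k\Big)
=\int_{-t_h}^\infty\tau e^{-\tau s}\,\E g\big(\chi(e^{b_0s},V(t_h+s))\big)\dif s .
\]
By Lemma \ref{l:V}, for each $s$ the expectation in the integral tends to $\E g(\chi(e^{b_0s},\BX))$ as $h\to\infty$.

For $s\ge0$, the integrand is at most $\tau\|g\|_\infty e^{-\tau s}$ in absolute value. For $s<0$, since $b_m\ge1$, the variable under the expectation vanishes unless $V_m(t_h+s)>\varepsilon e^{|s|}$ for some $m$. By Markov's inequality and Lemma \ref{l:V}, the integrand is then at most $K\exp(\tau|s|-\varepsilon e^{|s|}/3)$ in absolute value, with $K$ independent of $h$ and $s$. By dominated convergence the integral tends to the finite limit
\[
\int_{-\infty}^\infty\tau e^{-\tau s}\,\E g\big(\chi(e^{b_0s},\BX)\big)\dif s=\int g\dif m_{\rm tail},
\]
where the equality is \eqref{e:tail} with $u=e^{b_0s}$. Taking $g\ge0$ equal to $1$ outside $[0,2\varepsilon]^{k+1}$ shows that $m_{\rm tail}$ is finite away from the origin.
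\end{proof}

\subsection{Proof of Theorem \ref{t:fixed}}\label{s:pf.fixed}

We recall a classical fact. Let $\lambda\ge1$, and let $\zeta$ be a birth process that starts at $1$ and has rates $\lambda i+\delta$. Then $e^{-\lambda t}\zeta(t)$ converges almost surely to a Gamma variable with shape $1+\delta/\lambda$. Indeed, $e^{-\lambda t}(\zeta(t)+\delta/\lambda)$ is a positive martingale. Lemma \ref{l:V} identifies the law of its limit, because $\zeta(t/\lambda)-1$ is the chain $Y$ for $k=0$, with $\delta/\lambda$ in place of $\delta$.

The fact applies to $\zeta_j$ with $\lambda=1$. Since $w_n=\tau(n+1)+\delta$, it applies to $n(t)+1$ with $\lambda=\tau$. This gives $\gamma_j$ and $\gamma$. The pair $(\sigma_j,t_j)$ is determined by $\zeta_1,\dots,\zeta_{j-1}$, so it is independent of $\gamma_j$.

\begin{proof}[Proof of Theorem \ref{t:fixed}]
Let $Y^j(t)$ be the excess of $\sigma_j$ at time $t_j+t$. By \eqref{e:key} and the strong Markov property, $Y^j$ is a copy of $Y$ independent of $t_j$. By Lemma \ref{l:face}, $Y^j_m+1$ is a birth process with rates $b_mi+\delta$. Hence $e^{-b_mt}Y^j_m(t)$ has an almost sure limit $X_{j,m}\in(0,\infty)$. By Lemma \ref{l:V} these limits form a copy of $\BX$, and $X_{j,k}=\gamma_j$ because $Y_k^j+1=\zeta_j$. The time $s_n$ of the $n$th step satisfies $e^{s_n}\sim(n/\gamma)^{1/\tau}$, and $D_n^{(m)}(\sigma_j)=k-m+1+Y^j_m(s_n-t_j)$. This proves \eqref{e:growth}.

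For $m=k$, \eqref{e:series} is the same as \eqref{e:growth}. For $m<k$ we have $b_m>1$, so the left side of \eqref{e:series} tends to infinity, and we must show that the series diverges. Let $L(t)$ be the number of $k$-simplices containing $f_m(\sigma_j)$ at time $t$. By Lemma \ref{l:face}, $L(t)\ge Y^j_m(t-t_j)$, so $e^{-t}L(t)\to\infty$. Whether $\sigma_\ell\supset f_m(\sigma_j)$ is determined by $\zeta_1,\dots,\zeta_{\ell-1}$, since this cannot happen if $\sigma_\ell$ is born at an earlier step than $\sigma_j$. The $\gamma_\ell$ appearing in the series, taken in order, are therefore i.i.d.\ with mean $c$. The first $L(t)$ terms have $t_\ell\le t$, so by the strong law of large numbers their sum is at least $(c+o(1))e^{-t}L(t)$. This tends to infinity.
\end{proof}

\end{document}
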